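\documentclass[twoside,a4paper,10pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=25mm]{geometry}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\PP{\mathrm{P}}
\def\rk{\operatorname{rk}}
\def\findemo{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\newtheorem{ethm}{Theorem}[section]
\newtheorem{prop}[ethm]{Proposition}
\newtheorem{elemme}[ethm]{Lemma}
\newtheorem{ecor}[ethm]{Corollary}
\newtheorem{erem}[ethm]{Note}

\title{An Obata-type characterization of Calabi metrics\\ on vector bundles and drums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}\begin{tabular}{p{145mm}}
{\small{\bf Abstract.} We describe all complete K\"ahler manifolds carrying a nonconstant function with a critical point, whose Hessian is complex linear and has the gradient as an eigenvector. Nothing is assumed about convexity, compactness or the number of eigenvalues. The manifold is either a disc bundle with a Calabi metric, or it fibres in Fano manifolds on which the metric is determined by two Hermitian forms and one function of one variable. For Hessians with at most two eigenvalues we give the complete list.}
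\end{tabular}\end{center}

\section{Introduction and main results}

Obata's theorem \cite{Obata} singles out the round sphere among complete Riemannian manifolds by the existence of a nonconstant solution of $\nabla^2u=-u\cdot\mathrm{Id}$. K\"ahler analogues, in which the Hessian has two prescribed eigenvalues, were found for $\C\PP^n$ by R.~Molzon and K.~Pinney Mortensen \cite{MPM} and by A.~Ranjan and G.~Santhanam \cite{RS}, and for $\C\mathrm{H}^n$ by G.~Santhanam \cite{San}. N.~Ginoux, G.~Habib, M.~Pilca and U.~Semmelmann then allowed the two eigenvalues to be arbitrary. On a connected complete K\"ahler manifold $(M^{2n},g,J)$ they considered smooth functions $u$ such that
\begin{equation}\label{star}
\text{$u$ is nonconstant,\quad $\nabla^2u$ commutes with $J$,\quad $\nabla^2u(\nabla u)=\lambda\nabla u$ at regular points.}\tag{$*$}
\end{equation}
Functions without critical points are treated in \cite{GHPS1}. In \cite[Theorem 1.2]{GHPS2}, the function $u$ has a critical point, is \emph{convex}, and its Hessian has \emph{at most two eigenvalues}. The models obtained there are Calabi metrics on line bundles and $\mathrm{U}(n)$-invariant metrics. That paper ends by asking what happens without convexity.

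For \emph{compact} $M$, condition \eqref{star} has been studied under other names. A.~Derdzinski and G.~Maschler \cite{DM} classified the special K\"ahler-Ricci potentials, and Derdzinski \cite{Der} settled the case $n=2$. The most general result we know of is due to Derdzinski and P.~Piccione \cite{DP}. They showed that $M$ is a union of two disc bundles and classified the pairs $(M,u)$ for which the two vertical distributions span an \emph{integrable} distribution. These are bundles of projective spaces. Without integrability they obtained totally geodesic projective spaces in the critical manifolds and a dichotomy, but no description of $M$ or of $g$.\medskip

In this article we remove convexity, the restriction on the eigenvalues, compactness and integrability. The models are built from a function $\Theta$ of one variable, the \emph{profile}, and a Hermitian holomorphic vector bundle $\pi\colon E\to N$ with fibre norm $r$ over a K\"ahler manifold $(N,\omega_N)$. They are given by Calabi's ansatz
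\begin{equation}\label{calabi}
\omega=\pi^*\omega_N+d(u\,d^c\log r),\qquad r\frac{du}{dr}=\Theta(u).
\end{equation}
The profile is either \emph{open}, defined on $[0,b)$ with $b\le\infty$, or \emph{closed}, defined on $[0,b]$. A \emph{K\"ahler drum} is obtained by gluing two bundles $E_\pm\to N_\pm$ along the complements of their zero sections. Precise definitions are given in Section \ref{s:prelim}.

\begin{ethm}\label{t:main}
Let $(M^{2n},g,J)$ be a connected complete K\"ahler manifold, and let $u$ satisfy \eqref{star} and have a critical point. After replacing $u$ by $au+a'$ with $a\neq0$, we have $|\nabla u|^2=\Theta(u)$ for a profile $\Theta$, and one of the following holds.
\begin{enumerate}[i)]
\item The profile is open and the critical set is the connected complex submanifold $N=u^{-1}(0)$. Then $(M,g,J,u)$ is isomorphic to the Calabi metric \eqref{calabi} on a disc bundle $\{r<R\}$, $R\le\infty$, in the normal bundle $E$ of $N$.
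\item The profile is closed and the critical set has the two components $N_-=u^{-1}(0)$ and $N_+=u^{-1}(b)$. Then $(M,g,J,u)$ is isomorphic to the Calabi metric on a K\"ahler drum made of their normal bundles $E_\pm$.
\end{enumerate}
Conversely, each of these Calabi metrics is complete if $N$, respectively $N_\pm$, is complete, and $u$ satisfies \eqref{star}.
\end{ethm}

Next we answer the question of \cite{GHPS2}. In case ii) we write $N=N_-$ and $E=E_-$, and $R^E$ denotes the Chern curvature of $E$.

\begin{ethm}\label{t:two}
In the situation of Theorem \ref{t:main}, let $n\geq2$. The Hessian of $u$ has at most two eigenvalues at every point if and only if one of the following holds, possibly after replacing $u$ by $b-u$ in case ii). The eigenvalues at regular points are $\lambda=\frac12\Theta'(u)$ and $\mu$.
\begin{enumerate}[a)]
\item $N$ is a point. Then $M$ is a ball, $\C^n$ or $\C\PP^n$ with a $\mathrm{U}(n)$-invariant metric, and $\mu=\frac{\Theta(u)}{2u}$.
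\item $E$ is a line bundle and $R^E=i\kappa\,\omega_N$, where $1+\kappa t>0$ for every value $t$ of $u$. Here $\kappa$ is constant if $n\ge3$ and may be a nonconstant function if $n=2$. Then $M$ is a disc bundle in $E$, or $E$, or $\PP(E\oplus\C)$, and $\mu=\frac{\kappa\,\Theta(u)}{2(1+\kappa u)}$.
\item $\rk E\ge2$, $\dim N>0$, $M=E$, $u=\frac12r^2$ and $R^E=i\,\omega_N\otimes A$. Here $A$ is a nonnegative Hermitian endomorphism field of $E$, which is parallel if $\dim_\C N\geq2$. At $v\in E$ we have $\lambda=1$ and $\mu=\frac{\langle Av,v\rangle}{2+\langle Av,v\rangle}$.
\end{enumerate}
\end{ethm}

This also completes the convex case. The functions in c) are convex, the simplest being $\frac12|z|^2$ on $\C^2\times N$. They are absent from \cite[Theorem 1.2]{GHPS2}, whose proof takes the $\lambda$-eigenspace to be spanned by $\nabla u$ and $J\nabla u$. The surfaces in b) with $\Theta(t)=2t$ and nonconstant $\kappa\geq0$ are convex examples missing from that list as well. The compact surfaces in b) are those of \cite{Der}.

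In case i) of Theorem \ref{t:main} the data are subject only to an inequality. In case ii) they are overdetermined, and the next theorem shows that they are algebraic along the fibres of a fibration. Here $\nabla u$ and $J\nabla u$ generate a $\C^*$-action.

\begin{ethm}\label{t:drum}
In case ii) of Theorem \ref{t:main} there is a proper holomorphic submersion $\varpi\colon M\to Z$ onto a K\"ahler manifold, whose fibres are $\C^*$-invariant Fano manifolds with $b_2=1$. Every point of $Z$ has a neighbourhood $U$ for which there exist finite-dimensional complex vector spaces $W_\pm$, Hermitian forms $h_\pm(z)$ on $W_\pm$ (not necessarily definite) depending smoothly on $z\in U$, and a holomorphic map
\[\iota=[w_-:w_+]\colon\varpi^{-1}(U)\to\PP(W_-\oplus W_+)\]
with the following properties.
\begin{enumerate}[i)]
\item The map $(\varpi,\iota)$ is an immersion, and $\iota(\zeta\cdot x)=[w_-(x):\zeta w_+(x)]$ for $\zeta\in\C^*$.
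\item On the regular set of $u$, the local functions $H_\pm:=h_\pm(\varpi)(w_\pm,w_\pm)$ are positive, and
\[r^2=\frac{H_+}{H_-},\qquad\omega=\frac b2\,dd^c\log H_-+d(u\,d^c\log r).\]
\end{enumerate}
\end{ethm}

In particular the critical manifolds are real-analytic K\"ahler manifolds along the fibres, although $g$ is only assumed to be smooth. The integrable case of \cite{DP} is the one in which the fibres are projective spaces of dimension $\rk E_-+\rk E_+-1$, see Note \ref{n:DP}. The possible fibres are characterized as follows.

\begin{ecor}\label{c:b2}
A compact connected complex manifold with $b_2=1$ admits a K\"ahler metric and a function satisfying \eqref{star} if and only if it admits a nontrivial holomorphic $\C^*$-action and an equivariant holomorphic immersion into some $\PP(W_-\oplus W_+)$, on which $\zeta\cdot[w_-:w_+]=[w_-:\zeta w_+]$.
\end{ecor}

In algebraic geometry such actions are said to have bandwidth one. They are studied in \cite{ORSW}, from where we borrow the word drum and the idea of encoding the action by two projective bundle structures. We do not obtain a list of these Fano manifolds; see the end of the article.\medskip

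Section \ref{s:prelim} contains the constructions and a lemma on holomorphic differential equations. In Section \ref{s:proof} we first compute the Hessian for Calabi metrics and then prove the results in the order stated.

\section{Preliminaries}\label{s:prelim}

We use the conventions $\omega=g(J\cdot,\cdot)$ and $d^cf=-df\circ J$. If $S=\nabla^2u$ commutes with $J$, then $\nabla u$ is real-holomorphic, $J\nabla u$ is Killing and $dd^cu=2g(JS\cdot,\cdot)$. Base manifolds are connected.

\subsection{The Calabi construction on a Hermitian vector bundle}\label{ss:calabi}

The construction goes back to \cite{Cal79}; we use its momentum form, as in \cite{HS}. A \emph{profile} is a smooth function $\Theta$ with $\Theta(0)=0$, $\Theta'(0)=2$ and $\Theta>0$ on $(0,b)$, of one of two types:
\begin{enumerate}[$\bullet$]
\item \emph{open}: it is defined on $[0,b)$, $b\le\infty$, and $\int_0^b\Theta^{-1/2}dt=\infty$;
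\item \emph{closed}: it is defined on $[0,b]$, $b<\infty$, with $\Theta(b)=0$ and $\Theta'(b)=-2$.
\end{enumerate}
Let $s$ be a primitive of $1/\Theta$ on $(0,b)$. Since $\frac1{\Theta(t)}-\frac1{2t}$ is smooth at $0$, the function $e^{2s(t)}$ is $t$ times a smooth positive function. Hence it is a diffeomorphism $[0,b)\to[0,R^2)$ for some $R\le\infty$, and $R=\infty$ if $\Theta$ is closed.

Let $\pi\colon E\to N$ be a Hermitian holomorphic vector bundle over a K\"ahler manifold. The equation $s(u)=\log r$ defines $u$ on $E_R:=\{r<R\}$ as a smooth function of $r^2$ with positive derivative. Changing the primitive $s$ amounts to rescaling the Hermitian metric.

Let $p\colon B=\PP(E)\to N$ be the bundle of lines and $L\to B$ the tautological Hermitian line bundle. The complements $E^\times$ and $L^\times$ of the zero sections coincide. Let $V$ be the Euler vector field, $K=JV$ and $\theta=d^c\log r$, so that $\theta(V)=0$ and $\theta(K)=1$. Then $d\theta$ is the pull-back of a closed $(1,1)$-form $\sigma$ on $B$. It is standard that $\sigma$ restricts to a Fubini-Study form on each fibre of $p$, that the Chern horizontal spaces are $\sigma$-orthogonal to the fibres, and that
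\begin{equation}\label{sigma}
\sigma(X^*,Y^*)=-i\,\frac{\langle R^E_{X,Y}v,v\rangle}{|v|^2}\qquad\text{at }[v]\in B
\end{equation}
for horizontal lifts $X^*,Y^*$. Put $\Omega_t:=p^*\omega_N+t\sigma$.

Since $u\theta=\frac{u}{2r^2}d^cr^2$, the form \eqref{calabi} is smooth on $E_R$ and positive along the zero section. Away from the zero section it reads
\begin{equation}\label{split}
\omega=\Omega_u+du\wedge\theta,\qquad du=\Theta(u)\,d\log r.
\end{equation}
Thus $\omega$ is K\"ahler if and only if $\Omega_t>0$ for all $t\in(0,b)$. This inequality is part of the definition of a \emph{Calabi metric}.

\subsection{K\"ahler drums}

The data of a \emph{K\"ahler drum} are a number $b>0$, Hermitian holomorphic vector bundles $\pi_\pm\colon E_\pm\to N_\pm$ over K\"ahler manifolds $(N_\pm,\omega_\pm)$, and a biholomorphism $\tau\colon E_-^\times\to E_+^\times$ with $\tau(\zeta v)=\zeta^{-1}\tau(v)$ and $|\tau(v)|=|v|^{-1}$. The map $\tau$ identifies $\PP(E_-)$ and $\PP(E_+)$ with one manifold $B$, which has two projections $p_\pm\colon B\to N_\pm$. With $L,r,\sigma$ defined from $E_-$, we require that
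\begin{equation}\label{drum}
p_+^*\omega_+-p_-^*\omega_-=b\,\sigma.
\end{equation}
The drum is the complex manifold $E_-\cup_\tau E_+$.

By \eqref{drum}, the form $p_+^*\omega_+$ is positive on $\ker dp_-$. Hence $\ker dp_-\cap\ker dp_+=0$, and $\Omega_t=(1-\frac tb)p_-^*\omega_-+\frac tb\,p_+^*\omega_+$ is positive for $0<t<b$. So every closed profile on $[0,b]$ gives a Calabi metric on $E_-$. With $r_+=1/r$, equation \eqref{drum} gives
\[\omega=\pi_+^*\omega_++d\big((b-u)\,d^c\log r_+\big).\]
This is the Calabi form on $E_+$ for the profile $\Theta(b-\cdot)$. Therefore $\omega$ and $u$ extend to the drum, and we call the result its \emph{Calabi metric}.

If $N_-$ is a point, then $p_+^*\omega_+=b\sigma>0$. In that case $p_+$ is an isomorphism, $E_+=\mathcal O(1)$, and the drum is a projective space.

\subsection{A finiteness lemma}

We use Gabber's theorem \cite{Gab} in the following form. Let $\mathcal A$ be a filtered $\mathbb Q$-algebra such that $\operatorname{gr}\mathcal A$ is commutative and Noetherian. Then for every left ideal $I\subset\mathcal A$, the radical of $\operatorname{gr}I$ is closed under the Poisson bracket.

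\begin{elemme}\label{l:finite}
Let $X_1,\dots,X_q$ be holomorphic vector fields near $0\in\C^d$ which, together with their iterated brackets, span the tangent space at $0$. Let $P_j$ be a holomorphic differential operator whose principal symbol is a positive power of that of $X_j$. If a smooth real function $h$ satisfies $P_jh=0$ for all $j$, then near $0$ it is a finite sum $\sum\pm|f_i|^2$ with linearly independent holomorphic functions $f_i$.
\end{elemme}

{\it Proof:} Let $\mathcal A$ be the ring of germs at $0$ of holomorphic differential operators, so that $\operatorname{gr}\mathcal A=\mathcal O_0[\xi_1,\dots,\xi_d]$. Let $I$ be the left ideal generated by the $P_j$. The radical of $\operatorname{gr}I$ contains the symbols of the $X_j$. By Gabber's theorem it contains the symbols of their iterated brackets, hence all $\xi_i$. So for some $m$ and every multi-index $|\alpha|=m$, the ideal $I$ contains an operator $\partial^\alpha-\sum_{|\beta|<m}a_{\alpha\beta}\partial^\beta$.

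These operators annihilate $h$. The vector $y=(\partial^\beta h)_{|\beta|<m}$ therefore solves a system $\partial_iy=A_iy$ with holomorphic matrices $A_i$. Then $\sum\partial_i\bar\partial_iy=\sum A_i\bar\partial_iy$ is an elliptic system with analytic coefficients, so $y$ is real-analytic. Write $y(z)=Y(z,\bar z)$ with $Y$ holomorphic on a product of polydiscs. For each $\zeta$, the function $Y(\cdot,\zeta)$ is a holomorphic solution of $\partial_iY=A_iY$. Such solutions are determined by their value at $0$, so they form a finite-dimensional space.

It follows that $h$ is a finite sum of products of a holomorphic and an antiholomorphic function. Thus $h=\sum h_{ij}f_i\bar f_j$ with linearly independent holomorphic $f_i$. By polarization the products $f_i\bar f_j$ are linearly independent, so the matrix $(h_{ij})$ is Hermitian. Diagonalizing it proves the claim.\findemo

\section{Proofs of the main results}\label{s:proof}

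\subsection{The Hessian for Calabi metrics}

Consider a Calabi metric and a point $x\in B$. Some complex basis of $T_xB$ diagonalizes both $\sigma$ and one of the positive forms $\Omega_t$, hence all $\Omega_t$. Each diagonal entry is an affine function of $t$ which is positive on $(0,b)$. We call the zeros $c_1,\dots,c_{n-1}\in(\R\cup\{\infty\})\setminus(0,b)$ of these functions the \emph{roots} at $x$; a constant entry has the root $\infty$. Since $\ker\Omega_0=\ker dp$, the root $0$ has multiplicity $\rk E-1$.

\begin{prop}\label{p:hess}
For a Calabi metric on $E_R$ or on a K\"ahler drum, $u$ satisfies \eqref{star} and $|\nabla u|^2=\Theta(u)$. At a regular point over $x\in B$, the eigenvalues of $\nabla^2u$ as a complex endomorphism are
\begin{equation}\label{eigen}
\lambda=\frac{\Theta'(u)}2\qquad\text{and}\qquad\frac{\Theta(u)}{2(u-c_j)},\quad j=1,\dots,n-1.
\end{equation}
The metric on $E_R$ is complete if $\Theta$ is open and $N$ is complete. The metric on a drum is complete if $N_\pm$ are complete.
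\end{prop}

{\it Proof:} By \eqref{split} we have $\omega(K,\cdot)=-du$. So $\nabla u=V$ is real-holomorphic and $|V|^2=V(u)=\Theta(u)$, which gives \eqref{star}. From $d^cu=\Theta(u)\theta$ we get $dd^cu=\Theta'(u)\,du\wedge\theta+\Theta(u)\sigma$. Comparing this with \eqref{split} on $\mathrm{Span}(V,K)$ and on $\ker du\cap\ker\theta\cong T_xB$ yields \eqref{eigen}.

For $0\le t\le t_1<t_2<b$ we have
\[\Omega_t=\Big(1-\frac t{t_2}\Big)p^*\omega_N+\frac t{t_2}\Omega_{t_2}\ge\Big(1-\frac{t_1}{t_2}\Big)p^*\omega_N.\]
So a curve of finite length in $\{u\le t_1\}$ projects to a curve of finite length in $N$. If $N$ is complete, the curve therefore stays in a compact set. Moreover $\int_0^u\Theta^{-1/2}dt$ is $1$-Lipschitz. In the open case, every curve of finite length thus lies in some set $\{u\le t_1\}$. On a drum it eventually lies in $\{u\le\frac{2b}3\}$ or in $\{u\ge\frac b3\}$, and we use $E_-$ or $E_+$ accordingly.\findemo

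\subsection{Proof of Theorem \ref{t:main}}

The converse is Proposition \ref{p:hess}. For the direct statement we use the normal exponential map, as do \cite{DM,DP,GHPS2}. Put $V=\nabla u$, $K=JV$ and $S=\nabla^2u$. By \eqref{star}, the field $V/|V|$ is geodesic on the regular set. Since $K$ is a nonzero Killing field, each component $N$ of the critical set is a closed totally geodesic submanifold of positive codimension with $TN=\ker S$ \cite{Kob}. In particular $N$ is complex.

\medskip{\it Step 1: $S$ is scalar on each normal space of $N$.} Let $y\in N$ and $v\in T_yM$ with $Sv\neq0$. Then $V(\exp tv)/t\to Sv$ as $t\to0$. So $Sv$ is a limit of eigenvectors, and hence an eigenvector of $S_y$. Thus every nonzero vector of $\operatorname{im}S_y=T_y^\perp N$ is an eigenvector, and $S_y$ is a nonzero multiple of the identity there.

\medskip{\it Step 2: a unit speed geodesic $\gamma$ with $\dot\gamma(0)\in T^\perp N$ satisfies $V(\gamma(t))\in\R\dot\gamma(t)$ for all $t$.} We may scale $u$ so that $S\dot\gamma(0)=\dot\gamma(0)$. Write $V=f\dot\gamma+Y$ along $\gamma$ with $Y\perp\dot\gamma$. Then $f=t+O(t^2)$ and $Y=O(t^2)$. For small $t>0$, the equation $SV=\lambda V$ gives
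\[\frac d{dt}|Y|^2=2\langle Y,S\dot\gamma\rangle=\frac2f\langle Y,\lambda Y-SY\rangle\le\frac3t|Y|^2,\]
because all eigenvalues of $S$, including $\lambda$, are close to $0$ or to $1$. So $|Y|^2/t^3$ is nonincreasing and tends to $0$ as $t\to0$. Hence $Y=0$ for small $t\geq0$.

Suppose that $t_1:=\sup\{t:Y=0\text{ on }[0,t]\}$ is finite. The point $\gamma(t_1)$ is not regular, since $V/|V|$ is geodesic. So it lies in a critical component $N'$. Differentiating $V=f\dot\gamma$ gives $S\dot\gamma(t_1)=f'(t_1)\dot\gamma(t_1)$, so $\dot\gamma(t_1)$ is tangent or normal to $N'$. If it were tangent, all of $\gamma$ would lie in $N'$, which is false. So it is normal, and the first part of the argument extends $Y=0$ beyond $t_1$, a contradiction. Negative times are handled by reversing $\gamma$. We have also shown that $\gamma$ meets critical components only orthogonally.

\medskip{\it Step 3: the profile.} Fix $N$. Let $E=T^\perp N$, let $\Sigma$ be its unit sphere bundle, and put $\Psi(t,v)=\exp(tv)$ on $\R\times\Sigma$. The map $\Psi$ is onto because $M$ is complete, and $\Sigma$ is connected. By Step 2 and the Gauss lemma, $\Psi^*du$ is a multiple of $dt$. So $u\circ\Psi=\varphi(t)$ for an even function $\varphi$, and $|V|^2\circ\Psi=\varphi'(t)^2$. We normalize $u$ so that $\varphi(0)=0$ and $\varphi''(0)=1$.

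Let $T\le\infty$ be the first positive zero of $\varphi'$, and let $b=\lim_{t\to T}\varphi(t)$. By Whitney's theorem \cite{Whi}, $\varphi$ and $(\varphi')^2$ are smooth functions of $t^2$. Hence $(\varphi')^2=\Theta(\varphi)$ on $[0,T)$, where $\Theta$ is smooth on $[0,b)$, $\Theta(0)=0$ and $\Theta'(0)=2$.

If $T=\infty$, then $\Theta$ is an open profile and $N$ is the whole critical set. In this case we put $N_+=\emptyset$.

If $T<\infty$, the connected set $\Psi(\{T\}\times\Sigma)$ lies in a critical component $N_+$, which our geodesics meet orthogonally. Apply the same reasoning to $N_+$. Along every unit speed geodesic normal to $N_+$, the function $u$ equals $\varphi(T-t)$. The points reached at time $T$ form a connected critical set which meets $N$, and so lies in $N$. Normal geodesics therefore travel back and forth between $N$ and $N_+$. Consequently $M=\Psi([0,T]\times\Sigma)$, and the critical set is $N\cup N_+$.

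In both cases $\exp\colon\{v\in E:|v|<T\}\to M\setminus N_+$ is a diffeomorphism. Indeed, it is onto and is a local diffeomorphism along the zero section. At a regular point $x$, its inverse is obtained smoothly by following the geodesic with initial vector $-V/|V|$ for the time $\varphi^{-1}(u(x))$.

\medskip{\it Step 4: the complex structure.} Choose the primitive $s$ of $1/\Theta$ with $e^{2s(t)}/(2t)\to1$ as $t\to0$, and put $r=e^{s(u)}$ on $M\setminus N_+$. Then $r^2$ is a smooth function of $u$, and the distance to $N$ is $r\chi(r^2)$ with $\chi$ smooth and $\chi(0)=1$. The map
\[\Phi\colon E_R\to M\setminus N_+,\qquad\Phi(v)=\exp\big(\chi(|v|^2)\,v\big),\]
is a diffeomorphism with $r\circ\Phi=|\cdot|$, and its differential along the zero section is the identity. Since $V(\log r)=1$, it maps the Euler field to $V$. Thus the maps $\delta_\varepsilon\colon\Phi(v)\mapsto\Phi(\varepsilon v)$, $0<\varepsilon\le1$, belong to the flow of $V$ and are holomorphic.

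Give $E$ the holomorphic structure of $TM|_N/TN$. Let $(z,w)$ be a holomorphic chart of $M$ in which $N=\{w=0\}$. Then $(z\circ\pi,dw)$ is a holomorphic chart of $E$, and
\[(z\circ\pi,dw)\circ\Phi^{-1}=\lim_{\varepsilon\to0}\big(z\circ\delta_\varepsilon,\ \varepsilon^{-1}w\circ\delta_\varepsilon\big)\]
locally uniformly. Hence $\Phi^{-1}$ is holomorphic. We identify $M\setminus N_+$ with $E_R$. In particular, all nontrivial orbits of $K$ have minimal period $2\pi$.

\medskip{\it Step 5: the metric.} The form $\omega'=\omega-d(u\theta)$ is smooth on $E_R$, closed and of type $(1,1)$. We have $\omega(K,\cdot)=-du=d(u\theta)(K,\cdot)$. So $\omega'(K,\cdot)=0$, and then also $\omega'(V,\cdot)=0$. Therefore $\omega'=\delta_\varepsilon^*\omega'$ for all $\varepsilon$. Letting $\varepsilon\to0$ gives $\omega'=\pi^*(\omega|_N)$. This is \eqref{calabi}, and case i) is proved.

\medskip{\it Step 6: the drum.} Let $T<\infty$ and write $N_-=N$. By Step 1, $\varphi''(T)=-a$ with $a>0$. Steps 3--5 apply to $N_+$ and the function $(b-u)/a$. They show that the nontrivial orbits of $K$ have minimal period $2\pi/a$, so $a=1$. Thus $\Theta$ is a closed profile, and $M\setminus N_\mp\cong E_\pm$ with Euler fields $\mp V$.

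The product of the two fibre norms is a function of $u$ annihilated by $V$, hence a constant. We make it equal to $1$ by rescaling the metric of $E_+$. The transition map $\tau$ then has the required properties. Finally, the two expressions for $\omega$ give
\[\pi_-^*\omega_-+d(u\theta)=\pi_+^*\omega_++d\big((u-b)\theta\big),\]
which is \eqref{drum}.\findemo

\subsection{Proof of Theorem \ref{t:two}}

Assume that $\nabla^2u$ has at most two eigenvalues everywhere.

Suppose first that, at each point of $B$, all roots coincide. If $\rk E\ge2$, they are all $0$. Then $p^*\omega_N=0$ and $N$ is a point, which is case a). If $M$ is a drum with $\rk E_+\geq2$, the same holds after replacing $u$ by $b-u$. Otherwise all bundles involved are line bundles, $B=N$, and $\sigma=\kappa\,\omega_N$ for a function $\kappa$. Then $d\kappa\wedge\omega_N=0$, so $\kappa$ is constant if $n\ge3$. The inequality in b) expresses that $\Omega_t>0$ for $t<b$ and, on a drum, that $\Omega_b=\omega_+>0$. So we are in case b).

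Suppose now that there are two roots $c_1\neq c_2$ at some point of $B$. By \eqref{eigen}, the disjoint closed sets
\[\Big\{t\in(0,b):\frac{\Theta'(t)}{\Theta(t)}=\frac1{t-c_j}\Big\},\qquad j=1,2,\]
cover $(0,b)$. So one of them, say the first, is the whole interval. Since $\Theta'/\Theta\to\infty$ at $0$, we get $c_1=0$ and $\Theta(t)=2t$. This profile must be open, with $b=\infty$. Hence $M=E$, $u=\frac12r^2$, $\rk E\geq2$ and $\dim N>0$.

By \eqref{eigen}, the root $0$ now gives the eigenvalue $\lambda=1$, and every other root gives a different one. Therefore the nonzero roots coincide at every point of $B$. This means that $\sigma=\kappa\,p^*\omega_N$ on the Chern horizontal spaces, for a function $\kappa$ on $B$. By \eqref{sigma} and polarization, $R^E=i\,\omega_N\otimes A$ with $A$ Hermitian and $\kappa([v])=\langle Av,v\rangle/|v|^2$. Positivity of $\Omega_t$ for all $t>0$ is equivalent to $A\geq0$. The Bianchi identity reads $\omega_N\wedge\nabla A=0$, so $A$ is parallel if $\dim_\C N\ge2$. This is case c).

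Conversely, in each of the three cases \eqref{sigma} and \eqref{eigen} give the stated eigenvalues at regular points. At critical points the Hessian has at most two eigenvalues by Step 1 above.\findemo

\begin{erem}{\rm For $J$-invariant Hessians and functions with a critical point, this contains the models of \cite{MPM,RS,San}. Let $\lambda=\epsilon u$ and $\mu=\epsilon\frac{u+1}2$ with $\epsilon=\pm1$, without normalizing $u$. Then \eqref{eigen} forces $|\nabla u|^2=\epsilon(u^2-1)$, with all roots at $u=1$. For $\epsilon=-1$ we obtain the Fubini-Study metric. For $\epsilon=1$ and $u\geq1$ we obtain $\C\mathrm H^n$. For $\epsilon=1$ and $u\le-1$ we obtain case b) with $\kappa=\frac12$ and $\Theta(t)=t(t+2)$, which determines the metric in the second alternative of \cite[Theorem 1]{San}.}\end{erem}

\subsection{Proof of Theorem \ref{t:drum} and Corollary \ref{c:b2}}

Put $k_\pm=\rk E_\pm-1$. Note that $B$ is connected and carries the K\"ahler form $\Omega_{b/2}$.

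\medskip{\it Step 1: chains.} Call two points of $B$ equivalent if they are joined by a finite chain of fibres of $p_-$ and $p_+$. Let $C(x)$ be the class of $x$. We study these classes by the method of chains familiar from \cite{Cam}.

Let $\Gamma_j\subset B^{j+1}$ consist of all $(x_0,\dots,x_j)$ with $p_-(x_{i-1})=p_-(x_i)$ for odd $i$ and $p_+(x_{i-1})=p_+(x_i)$ for even $i$. Then $\Gamma_j\to\Gamma_{j-1}$ is the projectivization of a pull-back of $E_-$ or $E_+$. So $x_0\colon\Gamma_j\to B$ is a proper submersion, whose fibres $\Gamma_j(x)$ are iterated projective bundles over a point.

Let $\mathrm{ev}=x_j$ be the endpoint map. By Remmert's theorem, the sets $C_j(x)=\mathrm{ev}(\Gamma_j(x))$ form an increasing sequence of compact irreducible analytic sets. If $C_j(x)=C_{j+2}(x)$, this set is a union of fibres of $p_-$ and also of $p_+$, so it equals $C(x)$. Each strict inclusion raises the dimension. Hence $C_m(x)=C(x)$ for $m=2n$ and all $x$.

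The dimension of $C(x)$ does not depend on $x$. To see this, let $\eta$ be the K\"ahler form induced on $\Gamma_m\subset B^{m+1}$ and let $D=\dim_\C\Gamma_m(x)$. For $0\le d\le D$, the integral
\[\int_{\Gamma_m(x)}\mathrm{ev}^*\Omega_{b/2}^{\,d}\wedge\eta^{D-d}\]
is independent of $x$ by Stokes' theorem. It is positive exactly when $\dim_\C C(x)\geq d$.

\medskip{\it Step 2: the fibration.} Let $\mathcal D_x\subset T_xB$ be spanned by the local holomorphic sections of $\ker dp_-$ and $\ker dp_+$ and their iterated brackets. Both distributions have local analytic frames. So, by the orbit theorem \cite{Nag,Sus}, the equivalence classes are immersed submanifolds with tangent spaces $\mathcal D_x$. By Step 1, $\mathcal D$ has constant rank. It therefore defines a holomorphic foliation, whose leaves are the compact sets $C(x)$.

Each leaf $C$ is a compact K\"ahler manifold dominated by the rational variety $\Gamma_m(x)$. It has no nonzero holomorphic $2$-forms, so it is projective and unirational. By Serre's theorem \cite{Ser} it is simply connected. By Reeb's stability theorem, the leaves are then the fibres of a proper holomorphic submersion $B\to Z$.

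This map factors through proper holomorphic submersions $N_\pm\to Z$. Their compositions with $\pi_\pm$ glue to a proper holomorphic submersion $\varpi\colon M\to Z$. The fibre $F$ corresponding to $C$ is the drum over the simply connected manifolds $X_\pm=p_\pm(C)$. The fibre integral of $\omega^{\dim_\C F+1}$ is a K\"ahler form on $Z$.

\medskip{\it Step 3: the fibres are Fano.} The space $H_2(\Gamma_m(x),\R)$ is spanned by lines in fibres of the maps $\Gamma_j(x)\to\Gamma_{j-1}(x)$, lifted by setting $x_j=x_{j+1}=\dots=x_m$. The map $\mathrm{ev}$ sends them to lines in fibres of $p_\pm$. A surjective holomorphic map between compact K\"ahler manifolds is injective on real cohomology. Hence a class in $H^2(C,\R)$ is determined by its values on one line in a fibre of $p_-$ and one in a fibre of $p_+$. Thus
\[b_2(X_-)+\min(k_-,1)=b_2(C)\le\min(k_-,1)+\min(k_+,1).\]

If $k_+=0$, then $X_-$ is a point and $F$ is a projective space. If $k_+>0$, then $X_-$ is covered by the immersed fibres of $p_+$, and $b_2(X_-)=1$. In this case $X_+$ has real codimension at least $4$ in $F$, and $F\setminus X_+$ retracts onto $X_-$. So $b_2(F)=1$.

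A compact K\"ahler manifold with $b_2=1$ which is covered by rational curves is Fano. Thus $F$, which is covered by orbit closures, is Fano. Likewise, each of $X_-$ and $X_+$ is Fano or a point.

\medskip{\it Step 4: the metrics on $X_\pm$ are algebraic.} Fix $x\in C$. Near $p_-(x)$ and $p_+(x)$ write $\omega_-|_{X_-}=\frac b2dd^c\log h$ and $\omega_+|_{X_+}=\frac b2dd^c\log h'$, with $h,h'$ smooth and positive. Choose a local holomorphic frame $e_0,\dots,e_{k_+}$ of $E_+|_{X_+}$ with $x=[e_0]$. It gives coordinates $(y,t_1,\dots,t_{k_+})$ on $C$, where $y$ is a chart of $X_+$. Put $\varrho=|e_0+\sum t_je_j|^2$, so that $\sigma=-\frac12dd^c\log\varrho$. By \eqref{drum},
\[h\circ p_-=|a|^2\,h'(y)\,\varrho\]
near $x$, for a nowhere vanishing holomorphic function $a$.

Since $\partial_{t_j}^2\varrho=0$, the function $h\circ p_-$ is annihilated by the holomorphic operators $a\circ\partial_{t_j}^2\circ a^{-1}$. It is also annihilated by all holomorphic $(1,0)$-fields tangent to the fibres of $p_-$. These fields and the $\partial_{t_j}$ generate $TC=\mathcal D|_C$ under brackets, so Lemma \ref{l:finite} applies. Restrict its conclusion to a local holomorphic section of $p_-$ and diagonalize again. We find that locally $h=H(f,f)$, where $H$ is a nondegenerate Hermitian form on a finite-dimensional space $W$, and $f$ is a holomorphic $W$-valued map with linearly independent components.

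We globalize as in Calabi's rigidity theorem \cite{Cal53}. Locally, any other potential is $|a'|^2h$ with $a'$ holomorphic and nowhere zero. By polarization, the span of the components of $f$ and the form $H$ are determined by $h$. Hence any two of the local maps $[f]$ differ by a unique projective transformation, which is induced by an isometry of the Hermitian forms. As $X_-$ is simply connected, $[f]$ continues to a holomorphic map $X_-\to\{H>0\}\subset\PP(W)$.

Pulling back $\mathcal O(-1)$ gives a Hermitian holomorphic line bundle $\Lambda$ on $X_-$ with two properties:
\begin{enumerate}[$\bullet$]
\item $dd^c\log|e|=\omega_-/b$ for every local holomorphic frame $e$;
\item $|\cdot|^2$ is a Hermitian form in global holomorphic sections of $\Lambda^{-1}$.
\end{enumerate}
In particular $\omega_-/(2\pi b)$ has integral class on $X_-$. The same holds for $X_+$.

\medskip{\it Step 5: the immersion.} Let $U\subset Z$ be a ball over which $B$ and $N_\pm$ are trivial as smooth bundles. Their restrictions to $U$ are simply connected, and $\omega_\pm/(2\pi b)$ has integral class on $N_\pm|_U$. So there are Hermitian holomorphic line bundles $\Lambda_\pm\to N_\pm|_U$ with $dd^c\log|e|=\omega_\pm/b$. On a simply connected manifold such a bundle is determined by its curvature. Hence $\Lambda_\pm$ restricts on each fibre to the bundle of Step 4. For the same reason, \eqref{drum} gives an isomorphism of Hermitian holomorphic line bundles
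\[L\cong\mathrm{Hom}(p_-^*\Lambda_-,p_+^*\Lambda_+).\]

By Step 3 and Kodaira's vanishing theorem, $\Lambda_\pm^{-1}$ has no higher cohomology on the fibres. By Grauert's theorem we may shrink $U$ and find sections of $\Lambda_\pm^{-1}$ which restrict to a basis of holomorphic sections on every fibre. They define fibrewise linear holomorphic maps $\beta_\pm\colon\Lambda_\pm\to W_\pm$, where $W_\pm$ are fixed vector spaces. By Step 4,
\[|e|^2=h_\pm(z)(\beta_\pm e,\beta_\pm e)\qquad\text{over }z\in U\]
for unique Hermitian forms $h_\pm(z)$. Their coefficients solve a nonsingular linear system, obtained by evaluating at finitely many points which can be moved smoothly with $z$. So they are smooth in $z$.

Let $e$ be a local holomorphic frame of $\Lambda_-$. For $v\in L^\times=E_-^\times$ set
\[\iota(v)=[\beta_-(e):\beta_+(v(e))].\]
The second entry is holomorphic and homogeneous of degree one in $v\in E_-^\times$. It is therefore locally bounded, and extends holomorphically by $0$ across $N_-$. By symmetry $\iota$ also extends across $N_+$. Equivariance is clear. Since $H_-=|e|^2$ and $H_+=|v(e)|^2$, claim ii) follows from \eqref{calabi}.

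Finally, $H_-+H_+$ is positive everywhere, and on the regular set
\[\frac b2\,dd^c\log(H_-+H_+)=\pi_-^*\omega_-+d\Big(\frac{br^2}{1+r^2}\,\theta\Big).\]
The right-hand side is the Calabi form of the same drum for the closed profile $\frac2bt(b-t)$. So the left-hand side is a K\"ahler form on $\varpi^{-1}(U)$. As it is a pull-back under $(\varpi,\iota)$, this map is an immersion. Theorem \ref{t:drum} is proved.\findemo

{\it Proof of Corollary \ref{c:b2}:} Let $M$ be compact with $b_2=1$, and let $u$ satisfy \eqref{star}. Then we are in case ii) of Theorem \ref{t:main}. The pull-back of a K\"ahler class of $Z$ is a multiple of $[\omega]$ and vanishes on a fibre, so it is zero. Hence $Z$ is a point, and $\iota$ is the required immersion.

Conversely, choose positive definite Hermitian forms on $W_\pm$ and consider the associated Fubini-Study metric. The gradient of $u=|w_+|^2/(|w_-|^2+|w_+|^2)$ is a constant multiple of the generator of the $\R_+$-action, and its squared norm is a constant multiple of $u(1-u)$. This gradient is tangent to the immersed manifold and does not vanish identically on it. So the pulled-back metric and function satisfy \eqref{star}.\findemo

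\begin{erem}\label{n:DP}{\rm The integrability condition of \cite{DP} says that $\mathcal D=\ker dp_-\oplus\ker dp_+$, that is, $\dim_\C X_\pm=k_\mp$. The bundle $\Lambda_\pm^{-1}$ has degree one on the fibres of $p_\mp$. So in this case $\iota$ maps $X_\pm$ onto a linear subspace of dimension $k_\mp$ and immerses $F$ into the join of these two subspaces. Comparing dimensions gives $F\cong\C\PP^{k_-+k_++1}$.

In general $F$ need not even be homogeneous. Consider the planes in $\C^5$ which are isotropic for a skew form of rank $4$. They form a smooth non-homogeneous hyperplane section of $\mathrm{Gr}(2,5)$, see \cite{Pas}. Corollary \ref{c:b2} applies to it, with the Pl\"ucker embedding and the action which scales the kernel of the form.}\end{erem}

One question is not settled here: which Fano manifolds occur in Corollary \ref{c:b2}? This is now a question of projective geometry alone. By \cite{ORSW} it leads to the classification of projective manifolds of Picard number two with two projective bundle structures, which to our knowledge is open.

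\end{document}
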